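\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\OM}{\mathcal O_M}
\newcommand{\Cb}{C^\infty_{\mathrm b}}
\newcommand{\im}{\mathrm i}
\newcommand{\dual}[2]{\langle\,#1,\,#2\,\rangle}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\title[Domains of Operators of Type $1,1$]{Domains of Pseudo-Differential Operators of Type $1,1$ and Traces on the Twisted Diagonal}
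\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper characterises the pseudo-differential operators of type $1,1$ that are everywhere defined and continuous on the temperate distributions, which solves a problem of Johnsen. It is necessary and sufficient that H\"ormander's twisted diagonal condition holds to all orders with constants growing polynomially in the space variable. It is also shown that a type $1,1$-operator is either everywhere defined or unclosable, and the wavefront sets and Sobolev spaces admitted by its domain are determined. Two conjectures of Johnsen, on the self-adjoint subclass and on $L_2$-boundedness, are disproved. The main tool reduces any type $1,1$-operator to a differential operator whose coefficients are the traces of the symbol on the twisted diagonal.
\end{abstract}
\maketitle

\section{Introduction}
Pseudo-differential operators of type $1,1$ cannot in general be extended to distributions by duality, and Ching \cite{Chi72} found in 1972 that those of order $0$ can be unbounded on $L_2$. They became important through the work of Meyer \cite{Mey81} and Bony \cite{Bon81} on non-linear problems. Their mapping properties were then analysed by Bourdaud \cite{Bou88}, H\"ormander \cite{H88,H89,H97} and Torres \cite{Tor90}, and later by Johnsen \cite{J13} and Park \cite{Par17}; a survey is given in \cite{J11}.

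A definition that refers to no particular function space is due to Johnsen \cite{J08}. He proved in \cite{J16} that the operators in the self-adjoint subclass are everywhere defined and continuous on $\cS'(\Rn)$. He asked for a characterisation of all operators with this property, and suggested the conjecture that there are no others.

The present paper gives the characterisation, and it shows that the conjecture holds locally but fails globally. Both results come from a description of the domain of an arbitrary type $1,1$-operator.

\subsection{Background}
Write $\ang{x}=1+|x|$. The Fr\'echet space $S^d_{1,1}$ consists of the $a\in C^\infty(\Rn\times\Rn)$ such that
\begin{equation}
 |D^\alpha_\eta D^\beta_x a(x,\eta)|\le c_{\alpha,\beta}\ang{\eta}^{d-|\alpha|+|\beta|}
\end{equation}
for all $\alpha,\beta$. Such a symbol gives a continuous map $A=\OP(a)\colon\cS\to\cS$,
\begin{equation}
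 Au(x)=(2\pi)^{-n}\int e^{\im x\cdot\eta}a(x,\eta)\hat u(\eta)\,d\eta.
\end{equation}
A \emph{modulation function} is a $\psi\in C_0^\infty(\Rn)$ equal to $1$ near the origin. Set $u^m=\psi(2^{-m}D)u$ and $a^m=\psi(2^{-m}D_x)a$. Following \cite{J08}, a distribution $u\in\cS'$ is in the domain $D(a(x,D))$ if
\begin{equation}\label{def-eq}
 a(x,D)u:=\lim_{m\to\infty}a^m(x,D)u^m
\end{equation}
exists in $\cD'$ for all modulation functions and is the same for all of them. Here $a^m(x,D)u^m$ is the action on $u$ of the operator with symbol $a^m(x,\eta)\psi(2^{-m}\eta)\in S^{-\infty}$. The operator $a(x,D)$ extends $A$.

The \emph{self-adjoint subclass} $\widetilde S^d_{1,1}$ consists of the $a\in S^d_{1,1}$ for which the adjoint of $A$ is in $\OP(S^d_{1,1})$ too. H\"ormander described it by means of a localisation $a_{\chi,\varepsilon}$, recalled in Section~\ref{tdc-ssect}, which cuts $\hat a(\xi,\eta)=\cF_{x\to\xi}a(x,\eta)$ down to an $\varepsilon$-conical neighbourhood of the \emph{twisted diagonal} $\xi+\eta=0$. The subclass is the one for which $a_{\chi,\varepsilon}$ vanishes to infinite order as $\varepsilon\to0$.

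By \cite[Thms.~4.6 and 6.5]{J16}, the condition $a\in\widetilde S^d_{1,1}$ implies that
\begin{equation}\label{SS-eq}
 a(x,D)\colon\cS'(\Rn)\to\cS'(\Rn)\quad\text{is everywhere defined and continuous.}
\end{equation}
The converse is the first conjecture in \cite[Sect.~7]{J16}. The second concerns H\"ormander's quantities
\begin{equation}
 N_{\chi,\varepsilon,\alpha}(a)=\sup_{R>0,\;x\in\Rn}R^{|\alpha|-d}
 \Big(\int_{R\le|\eta|\le2R}|D^\alpha_\eta a_{\chi,\varepsilon}(x,\eta)|^2\,\frac{d\eta}{R^n}\Big)^{1/2},
\end{equation}
and states that $L_2$-boundedness for $d=0$ implies
\begin{equation}\label{conj-eq}
 N_{\chi,\varepsilon,\alpha}(a)=o(\varepsilon^{n/2-|\alpha|})\quad\text{for }\varepsilon\to0.
\end{equation}

\subsection{Outline of Results}
The main result is Theorem~\ref{main-thm}: \emph{property \eqref{SS-eq} holds if and only if for every $N$ there are $c,r\ge0$ such that}
\begin{equation}\label{T-eq}
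 |a_{\chi,\varepsilon}(x,\eta)|\le c\,\varepsilon^N\ang{x}^r\ang{\eta}^d
 \quad\text{for }x,\eta\in\Rn,\ 0<\varepsilon<1.
\end{equation}
This will be called the \emph{temperate twisted diagonal condition}. The self-adjoint subclass is the special case in which $r=0$ for all $N$.

The proof uses the transpose $A^t\colon\cS'\to\cS'$, which always exists. There are unique distributions $\tau_\alpha$, called the \emph{traces} of $a$, such that
\begin{equation}\label{trace-eq}
 A^tP=\sum_\alpha\tau_\alpha\,\partial^\alpha P\quad\text{for every polynomial }P.
\end{equation}
Theorem~\ref{dom-thm} shows, for every $a\in S^d_{1,1}$ and $u\in\cS'$, that $u\in D(a(x,D))$ precisely when
\begin{equation}\label{prod-eq}
 \sum_{|\alpha|<N}(-\partial)^\alpha(\tau_\alpha^m u^m)
\end{equation}
has a $\psi$-independent limit; $N$ depends only on the orders of $a$ and $u$. So all domain restrictions come from multiplication of distributions. This leads to three parallel criteria:
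\begin{align}
 D(a(x,D))=\cS'&\iff\text{all }\tau_\alpha\in C^\infty,\label{c1-eq}\\
 \text{\eqref{SS-eq} holds}&\iff\text{all }\tau_\alpha\in\OM,\label{c2-eq}\\
 a\in\widetilde S^d_{1,1}&\iff\text{all }\tau_\alpha\in\Cb.\label{c3-eq}
\end{align}
Here $\OM$ and $\Cb$ consist of the smooth functions whose derivatives are all polynomially bounded, respectively bounded. The properties in \eqref{c1-eq} are also equivalent to closability of $a(x,D)$, and to $a$ being locally in $\widetilde S^d_{1,1}$; see Theorem~\ref{loc-thm}.

For the remaining operators, Theorem~\ref{micro-thm} identifies the exact set of directions in which singularities of $u$ can make $a(x,D)u$ undefined. This sharpens the inclusion $C^\infty\cap\cS'\subset D(a(x,D))$ from \cite[Thm.~2.8]{J16}. Theorem~\ref{sob-thm} determines the Sobolev spaces contained in the domain, borderline cases included.

The traces can be prescribed freely in their natural H\"older--Zygmund spaces (Theorem~\ref{borel-thm}), so none of the conditions in \eqref{c1-eq}--\eqref{c3-eq} is redundant. Theorem~\ref{ex-thm} separates the three classes by explicit symbols, one of which disproves both conjectures. A necessary and sufficient substitute for \eqref{conj-eq} is derived from the $T1$-theorem in Proposition~\ref{L2-prop}.

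\begin{rem}
Testing the transpose on polynomials is a classical idea. David and Journ\'e \cite{DJ84} showed that $A\in\OP(S^0_{1,1})$ is $L_2$-bounded if and only if $A^t1\in\mathrm{BMO}$. Torres \cite{Tor90} gave sufficient conditions on the $A^t(x^\alpha)$ for Lizorkin--Triebel estimates and noted their link to the twisted diagonal; cf.\ \cite[Sect.~1.2]{J11}. Such distributions, and the subtraction of Taylor polynomials, also occur in $T1$-theorems of higher order \cite{You89,DGW23}. Criterion \eqref{c3-eq}, which serves as a tool here, is an inhomogeneous relative of the description of algebras of singular integrals by vanishing moments due to Lemari\'e and Meyer; cf.\ \cite{MC97,Bou88}. The contribution of this paper is that the traces govern the limit \eqref{def-eq} on all of $\cS'$, together with the characterisations that follow.
\end{rem}

\subsection*{Contents}
Section~\ref{prel-sect} fixes notation and recalls H\"ormander's theorem. The traces are studied in Section~\ref{trace-sect} and applied to general domains in Section~\ref{dom-sect}. Section~\ref{char-sect} proves the main result. Section~\ref{ex-sect} contains the examples, and Section~\ref{final-sect} returns to $L_2$. A lemma on products is placed in the appendix.

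\section{Preliminaries}\label{prel-sect}
The bracket $\dual{u}{\varphi}$ is bilinear, $D=-\im\partial$, and $\check f=\cF^{-1}f$. The spectrum of $f$ is $\supp\hat f$. Constants $c$ and continuous seminorms $p(a)$ on $S^d_{1,1}$ may change from line to line. For integers $k\ge0$ and $r\in\R$ let
\[
 \|f\|_{k,r}=\max_{|\beta|\le k}\sup_y\ang{y}^r|\partial^\beta f(y)|,
\]
and let $\cS_{k,r}\subset C^k$ be the completion of $\cS$ in this norm. Each $u\in\cS'$ has \emph{temperate order} at most $k$ for some $k$, meaning that $|\dual uf|\le c\|f\|_{k,k}$. It then extends by continuity to $\cS_{k,k}$.

Throughout, $\Psi\in C_0^\infty$ is a fixed radial function with $0\le\Psi\le1$, equal to $1$ for $|\eta|\le1$ and to $0$ for $|\eta|\ge2$. Set $\Phi_0=\Psi$ and $\Phi_j=\Psi(2^{-j}\cdot)-\Psi(2^{1-j}\cdot)$ for $j\ge1$. The H\"older--Zygmund space $C^s_*$, $s\in\R$, has the norm $\sup_j2^{js}\|\Phi_j(D)f\|_{L_\infty}$.

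\subsection{Frequency Modulation}
The following standard estimates will be used several times.

\begin{lem}\label{mod-lem}
Let $\psi$ be a modulation function and $L\ge1$ an integer. For $t\ge1/4$,
\begin{gather}
 \|\psi(D/t)f\|_{k,r}\le c\|f\|_{k,r},\qquad
 \|\psi(D/t)f-f\|_{k,r}\le ct^{-L}\|f\|_{k+L,r},\label{mod-eq}\\
 \|\psi(D/t)f-f\|_{L_1}\le ct^{-L}\sum_{|\gamma|=L}\|\partial^\gamma f\|_{L_1},\label{mod1-eq}
\end{gather}
with constants that are uniform for $\psi$ in bounded subsets of $\cS$. If $a\in S^d_{1,1}$, then $a^m-a=O(2^{-mL})$ in $S^{d+L}_{1,1}$.
\end{lem}
\begin{proof}
One has $\psi(D/t)f(y)=\int\check\psi(z)f(y-z/t)\,dz$, where $\check\psi$ has integral $1$ and all its other moments vanish. So \eqref{mod-eq} and \eqref{mod1-eq} follow from Taylor's formula and $\ang{y}^r\le\ang{y-w}^r\ang{w}^{|r|}$. For the last claim, apply \eqref{mod-eq} with $k=r=0$ to $D^\alpha_\eta D^\beta_xa(\cdot,\eta)$.
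\end{proof}

\begin{rem}\label{loc-rem}
For $f\in\cS'$ one has $f^m(x)=\dual{f}{2^{mn}\check\psi(2^m(x-\cdot))}$ with $\check\psi\in\cS$. Hence $f^m=O(2^{mL_0})$ on compact sets for some $L_0$, and $f^m=O(2^{-mL})$ for every $L$ on compact sets disjoint from $\supp f$. The same applies to the derivatives. Using a cut-off and \eqref{mod-eq}, it follows that $f^m\to f$ in $C^\infty$ when $f\in C^\infty\cap\cS'$.
\end{rem}

\subsection{Localisation along the Twisted Diagonal}\label{tdc-ssect}
Fix $\chi\in C^\infty(\Rn\times\Rn)$ which is supported where $\max(1,|\xi|)\le|\eta|$, equals $1$ where $2\max(1,|\xi|)\le|\eta|$, and fulfils $\chi(t\xi,t\eta)=\chi(\xi,\eta)$ for $t\ge1$, $|\eta|\ge2$. Then $a_{\chi,\varepsilon}$ is defined by $\hat a_{\chi,\varepsilon}(\xi,\eta)=\chi(\xi+\eta,\varepsilon\eta)\hat a(\xi,\eta)$, that is,
\begin{equation}\label{ace-eq}
 e^{\im x\cdot\eta}a_{\chi,\varepsilon}(x,\eta)=\chi(D_x,\varepsilon\eta)\big(e^{\im x\cdot\eta}a(x,\eta)\big).
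\end{equation}
This vanishes unless $\lambda:=\varepsilon|\eta|\ge1$. The functions
\begin{equation}\label{fam-eq}
 \zeta\mapsto\chi(\lambda\zeta,\varepsilon\eta),\qquad\lambda\ge1,
\end{equation}
are supported in $|\zeta|\le1$ and form a bounded set in $\cS$, by the homogeneity. For $\lambda\ge2$ they are modulation functions.

H\"ormander proved that $a_{\chi,\varepsilon}$ is smooth for every $a\in S^d_{1,1}$, with
\begin{equation}\label{H-eq}
 |D^\alpha_\eta D^\beta_xa_{\chi,\varepsilon}(x,\eta)|\le c_{\alpha,\beta}\,\varepsilon^{-|\alpha|}\ang{\eta}^{d-|\alpha|+|\beta|},\qquad0<\varepsilon<1,
\end{equation}
and that $a\in\widetilde S^d_{1,1}$ if and only if $c_{\alpha,\beta}\varepsilon^{-|\alpha|}$ can be replaced by $c_{\alpha,\beta,N}\varepsilon^N$ for all $\alpha,\beta,N$. See \cite[Lem.~9.3.2, Thm.~9.4.2]{H97} or \cite[Lem.~2.13, Thm.~4.3]{J16}. The derivatives can be omitted from this criterion:

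\begin{lem}\label{H-lem}
A symbol $a\in S^d_{1,1}$ is in $\widetilde S^d_{1,1}$ if and only if \eqref{T-eq} holds with $r=0$ for every $N$.
\end{lem}
\begin{proof}
Only sufficiency needs proof. On the unit ball of $\R^{2n}$ consider
\[
 f(y,\zeta)=\ang{\eta}^{-d}a_{\chi,\varepsilon}\big(x+y/\ang{\eta},\,\eta+\ang{\eta}\zeta/2\big).
\]
Uniformly in $x,\eta$, the assumption gives $\|f\|_{C^0}\le c\varepsilon^N$, and \eqref{H-eq} gives $\|f\|_{C^{2l}}\le c\varepsilon^{-2l}$. The interpolation inequality $\|f\|_{C^l}^2\le c\|f\|_{C^0}\|f\|_{C^{2l}}$ yields $\|f\|_{C^l}\le c\varepsilon^{N/2-l}$. As $N$ and $l$ are arbitrary, evaluation at the origin gives H\"ormander's criterion.
\end{proof}

\section{Traces on the Twisted Diagonal}\label{trace-sect}

\subsection{Definition and Regularity}
Let $a\in S^d_{1,1}$. By Fubini's theorem, for $\varphi\in\cS$,
\begin{equation}\label{FAt-eq}
 \cF(A^t\varphi)(-\eta)=\int e^{\im y\cdot\eta}a(y,\eta)\varphi(y)\,dy.
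\end{equation}

\begin{defn}
The traces $\tau_\alpha=\tau_\alpha(a)\in\cS'$ are given recursively by
\begin{equation}\label{rec-eq}
 \beta!\,\tau_\beta=A^t(x^\beta)-\sum_{\alpha\le\beta,\ \alpha\ne\beta}\tau_\alpha\,\partial^\alpha(x^\beta).
\end{equation}
This is equivalent to \eqref{trace-eq}. In particular $\tau_0=A^t1$.
\end{defn}

The operator $A_j=A\Phi_j(D)$ has the kernel $K_j(x,x-y)$, where $K_j(x,z)=\cF^{-1}_{\eta\to z}(a(x,\eta)\Phi_j(\eta))$. Integration by parts in $\eta$ gives, for all $\beta$ and $L$,
\begin{equation}\label{K-eq}
 |\partial_x^\beta K_j(x,z)|\le p(a)\,2^{j(n+d+|\beta|)}\ang{2^jz}^{-L}.
\end{equation}
For $f\in\OM$ one therefore has $A^tf=\sum_jA_j^tf$ in $\cS'$, with
\begin{equation}\label{Aj-eq}
 A_j^tf(y)=\Phi_j(D)A^tf(y)=\int K_j(y+z,z)f(y+z)\,dz.
\end{equation}

\begin{lem}\label{trace-lem}
One has $\tau_\alpha=\sum_{j\ge0}\tau_{\alpha,j}$ in $\cS'$, where
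\begin{equation}\label{taj-eq}
 \tau_{\alpha,j}(y)=\frac1{\alpha!}\int K_j(y+z,z)z^\alpha\,dz
\end{equation}
has its spectrum in $\supp\Phi_j$. The map $a\mapsto\tau_\alpha(a)$ is linear and continuous $S^d_{1,1}\to C_*^{|\alpha|-d}$. The traces of $a^m$ are the $\tau_\alpha^m$, and those of $a(x+h,\eta)$ are the $\tau_\alpha(\cdot+h)$.
\end{lem}
\begin{proof}
Inserting a polynomial in \eqref{Aj-eq} and expanding it at $y$, one sees that the $\tau_{\alpha,j}$ are the traces of $a\Phi_j$. By induction, \eqref{rec-eq} now gives both the convergence and the spectral inclusion, since multiplication by a polynomial does not enlarge the spectrum. By \eqref{K-eq} one has $|\tau_{\alpha,j}|\le p(a)2^{j(d-|\alpha|)}$. Only the terms with $|j-l|\le2$ contribute to $\Phi_l(D)\tau_\alpha$, so the $C_*^{|\alpha|-d}$-estimate follows. Finally, a convolution or translation of $a$ in $x$ acts on the first variable of $K_j$, hence on $y$ in \eqref{taj-eq}.
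\end{proof}

\begin{rem}
If $a$ has compact support in $x$, then Fourier transformation of \eqref{taj-eq} and summation over $j$ give
\[
 \hat\tau_\alpha(\xi)=\frac{\im^{|\alpha|}}{\alpha!}(\partial_\eta^\alpha\hat a)(\xi,-\xi).
\]
This explains the name. For general $a$, the definition gives a meaning to these restrictions to the twisted diagonal.
\end{rem}

\subsection{The Basic Expansion}
Formula \eqref{trace-eq} extends from polynomials to test functions as an asymptotic expansion, with remainders of any prescribed smoothness. For $N\ge1$ and $\varphi\in\cS$ define $R_N(a,\varphi)$ by
\begin{equation}\label{exp-eq}
 A^t\varphi=\sum_{|\alpha|<N}\tau_\alpha\,\partial^\alpha\varphi+R_N(a,\varphi).
\end{equation}
Then $R_N(a,\varphi)=\sum_jR_{N,j}$ in $\cS'$, where
\begin{equation}\label{RNj-eq}
 R_{N,j}=A_j^t\varphi-\sum_{|\alpha|<N}\tau_{\alpha,j}\,\partial^\alpha\varphi.
\end{equation}

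\begin{prop}\label{exp-prop}
If $N>d+k$ and $r\ge0$, then $R_N(a,\varphi)\in\cS_{k,r}$ and
\begin{equation}\label{R-eq}
 \|R_N(a,\varphi)\|_{k,r}\le p(a)\|\varphi\|_{N+k,r}.
\end{equation}
Moreover, for all $N\ge1$ and $1\le q\le\infty$,
\begin{equation}\label{Rq-eq}
 \|R_{N,j}\|_{L_q}\le p(a)\,2^{j(d-N)}\sum_{|\gamma|=N}\|\partial^\gamma\varphi\|_{L_q}.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{Aj-eq}, \eqref{taj-eq} and Taylor's formula,
\[
 R_{N,j}(y)=\sum_{|\gamma|=N}\frac N{\gamma!}\int_0^1(1-t)^{N-1}\int K_j(y+z,z)\,z^\gamma\,\partial^\gamma\varphi(y+tz)\,dz\,dt.
\]
For large $L$ one has $\int2^{jn}\ang{2^jz}^{-L}|z|^N\ang{z}^r\,dz\le c2^{-jN}$. So \eqref{K-eq} and Minkowski's inequality give \eqref{Rq-eq}. Each $y$-derivative falling on $K_j$ costs a factor $2^j$, and $\ang y^r\le\ang{y+tz}^r\ang z^r$. Hence, for all $k$ and $r\ge0$,
\[
 \|R_{N,j}\|_{k,r}\le p(a)\,2^{j(d+k-N)}\|\varphi\|_{N+k,r}.
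\]
Thus $R_{N,j}\in\cS$, and for $N>d+k$ the series converges in $\cS_{k,r}$ and fulfils \eqref{R-eq}.
\end{proof}

Conversely, the traces can be recovered locally from the action of $A^t$ on the test functions
\[
 \varphi_{\alpha,h}(y)=(y-h)^\alpha\,\Psi(y-h)/\alpha!,\qquad h\in\Rn.
\]

\begin{lem}\label{rec-lem}
In the ball $B(h,1)$ one has
\begin{equation}\label{inv-eq}
 \tau_\beta=\sum_{\alpha\le\beta}\frac{(h-y)^{\beta-\alpha}}{(\beta-\alpha)!}\,A^t\varphi_{\alpha,h}+g_{\beta,h},
\end{equation}
where $g_{\beta,h}$ is smooth and each of its derivatives is bounded on $B(h,1)$ uniformly in $h$.
\end{lem}
\begin{proof}
In this ball, and for $N>|\beta|$, formula \eqref{exp-eq} reads
\[
 A^t\varphi_{\beta,h}=\sum_{\alpha\le\beta}\frac{(y-h)^{\beta-\alpha}}{(\beta-\alpha)!}\,\tau_\alpha+R_N(a,\varphi_{\beta,h}).
\]
So the last term is independent of $N$ there. By \eqref{R-eq} with $r=0$, it is smooth with derivatives bounded uniformly in $h$. The triangular system is inverted by changing the sign of $y-h$, by the binomial formula.
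\end{proof}

\begin{cor}\label{At-cor}
$1^\circ$ If $A^t(C_0^\infty)\subset C^\infty$, then all traces are smooth. If all traces are smooth, then $A^t\colon C_0^\infty\to\cS$ is continuous.

$2^\circ$ If $A^t(\cS)\subset\Cb$, then all traces are in $\OM$. If all traces are in $\OM$, then $A^t\colon\cS\to\cS$ is continuous.
\end{cor}
\begin{proof}
The continuity statements follow from \eqref{exp-eq} and \eqref{R-eq}, and the rest of $1^\circ$ from \eqref{inv-eq}. If $A^t(\cS)\subset\Cb$, then the closed graph theorem gives for each $k$ an estimate $\|A^t\varphi\|_{k,0}\le c\|\varphi\|_{l,r}$ with $r\ge0$. Thus $\|A^t\varphi_{\alpha,h}\|_{k,0}\le c\ang h^r$, and \eqref{inv-eq} shows that $\tau_\beta\in\OM$.
\end{proof}

\section{Domains of Type $1,1$-Operators}\label{dom-sect}

\subsection{Reduction to Products}
As the traces commute with frequency modulation, the expansion can be inserted in \eqref{def-eq} without any condition on $a$ or $u$.

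\begin{thm}\label{dom-thm}
Let $a\in S^d_{1,1}$ and let $u\in\cS'$ have temperate order at most $k$. Let $L,N\ge1$ be integers with $N>d+k+L$. Then, for every modulation function and every $\varphi\in\cS$,
\begin{equation}\label{dom-eq}
 \dual{a^m(x,D)u^m}{\varphi}=\sum_{|\alpha|<N}\dual{\tau_\alpha^mu^m}{\partial^\alpha\varphi}+\dual{u}{R_N(a,\varphi)}+O(2^{-mL}).
\end{equation}
In particular, $u\in D(a(x,D))$ if and only if the sequence \eqref{prod-eq} converges in $\cD'$ for every $\psi$ to a limit independent of $\psi$.
\end{thm}
\begin{proof}
Let $Q_m=\psi(-2^{-m}D)$, the transpose of $\psi(2^{-m}D)$. The left-hand side equals $\dual{u}{Q_m\OP(a^m)^t\varphi}$, and Lemma~\ref{trace-lem} gives
\[
 \OP(a^m)^t\varphi=\sum_{|\alpha|<N}\tau_\alpha^m\,\partial^\alpha\varphi+R_N(a^m,\varphi).
\]
Here $\tau_\alpha^m\partial^\alpha\varphi\in\cS$, and these terms yield the sum in \eqref{dom-eq}. For the remainder write
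\[
 Q_mR_N(a^m,\varphi)-R_N(a,\varphi)=Q_mR_N(a^m-a,\varphi)+(Q_m-I)R_N(a,\varphi).
\]
The first term is $O(2^{-mL})$ in $\cS_{k,k}$ by Lemma~\ref{mod-lem} and \eqref{R-eq}, applied with $d+L$ instead of $d$. So is the second, by \eqref{mod-eq}, since $R_N(a,\varphi)\in\cS_{k+L,k}$. This proves \eqref{dom-eq}. The last claim follows because $\varphi\mapsto\dual{u}{R_N(a,\varphi)}$ is a temperate distribution independent of $\psi$.
\end{proof}

\subsection{Wavefront Sets and Sobolev Spaces}
For $f\in\cD'$ and $\xi_0\ne0$, write $(x_0,\xi_0)\notin\WF_*(f)$ if for every $s$ there are an $\omega\in C_0^\infty$ equal to $1$ near $x_0$ and an open cone $V\ni\xi_0$ such that
\begin{equation}\label{WF-eq}
 |\cF(\omega f)(\xi)|\le c\ang\xi^{-s}\quad\text{for }\xi\in V.
\end{equation}
Since $\omega$ and $V$ may depend on $s$, this gives a subset of the usual wavefront set $\WF(f)$. The estimate \eqref{WF-eq} persists in closed subcones when $\omega f$ is multiplied by a test function; see the proof of \cite[Lem.~8.1.1]{H}. Hence $\WF_*(f+g)\subset\WF_*(f)\cup\WF_*(g)$, and smooth factors do not enlarge $\WF_*(f)$. By compactness of the unit sphere, $\WF_*(f)$ is empty if and only if $f\in C^\infty$.

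To a symbol $a$ we attach the conic set
\begin{equation}
 W(a)=\bigcup_\alpha\{\,(x,\xi)\mid(x,-\xi)\in\WF_*(\tau_\alpha)\,\}.
\end{equation}

\begin{thm}\label{micro-thm}
Let $a\in S^d_{1,1}$.

$1^\circ$ If $u\in\cS'$ and $\WF_*(u)\cap W(a)=\emptyset$, then $u\in D(a(x,D))$.

$2^\circ$ If $(x_0,\xi_0)\in W(a)$, then for each modulation function there is a $u\in\cE'$ with $\WF(u)=\{\,(x_0,t\xi_0)\mid t>0\,\}$ such that $a^m(x,D)u^m$ is unbounded in $\cD'$.

Consequently, for a conic set $\Gamma$, the domain contains all $u\in\cS'$ with $\WF(u)\subset\Gamma$ if and only if $\Gamma\cap W(a)=\emptyset$.
\end{thm}
\begin{proof}
In $1^\circ$ each product $\tau_\alpha^mu^m$ has a $\psi$-independent limit by Lemma~\ref{prod-lem}, so Theorem~\ref{dom-thm} applies.

Part $2^\circ$ uses duality for distributions with prescribed wavefront sets, in the spirit of \cite{DB14}. Let $|\xi_0|=1$. By \eqref{inv-eq} there is a $\varphi\in C_0^\infty$ with $(x_0,-\xi_0)\in\WF_*(A^t\varphi)$. Fix $s$ such that $f=A^t\varphi$ fulfils no estimate \eqref{WF-eq} at $(x_0,-\xi_0)$. Let $V_l$ be the cone of $\eta\ne0$ for which $\big|\eta/|\eta|-\xi_0\big|<1/l$. Let $F$ be the Fr\'echet space of the $u\in H^{-s}$ with finite seminorms
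\[
 \|u\|_{H^{-s}},\qquad\big\|\big(1-\Psi(l(\cdot-x_0))\big)u\big\|_{H^l},\qquad
 \|\ang\eta^l\hat u\|_{L_2(\Rn\setminus V_l)},\qquad l=1,2,\dots
\]
Each $u\in F$ is smooth outside $x_0$. For each $l$ it is also the sum of a smooth function and a distribution with spectrum in $\overline V_l$. So $\WF(u)$ is contained in the ray in $2^\circ$; cf.\ \cite[Lem.~8.1.7]{H}.

Suppose that $\dual{a^m(x,D)u^m}{\varphi}$ is bounded for every $u\in F$. By the Banach--Steinhaus theorem, $|\dual{A^t\varphi}{u}|$ is then estimated for $u\in\cS$ by finitely many of the seminorms, say those with indices up to $l$. Take $u=\omega e^{\im x\cdot\xi}$ with $\omega=\Psi(2l(\cdot-x_0))$ and $\xi\in V_{2l}$. The first seminorm is $O(\ang\xi^{-s})$, and those of the second kind vanish. Those of the third kind decay rapidly in $\xi$, since $\hat u=\hat\omega(\cdot-\xi)$ and $|\eta-\xi|\ge c(|\eta|+|\xi|)$ for $\eta\notin V_l$. Hence $|\cF(\omega A^t\varphi)(-\xi)|\le c\ang\xi^{-s}$ on $V_{2l}$, contrary to the choice of $s$.

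So the sequence is unbounded for some $u\in F$. By $1^\circ$ this remains true for $\Psi(\cdot-x_0)u\in\cE'$, which differs from $u$ by a smooth temperate function. Again by $1^\circ$, this distribution is not smooth, so its wavefront set is the whole ray.
\end{proof}

\begin{thm}\label{sob-thm}
For $a\in S^d_{1,1}$, $s\in\R$ and $1<p<\infty$, $1/p+1/p'=1$, the following are equivalent:
\begin{enumerate}
\item $H^s_p\subset D(a(x,D))$.
\item $A$ extends to a continuous map $H^s_p\to\cD'$.
\item $\tau_\alpha\in H^{-s}_{p',\mathrm{loc}}$ for $|\alpha|\le d-s$.
\end{enumerate}
When they hold, the extension in {\rm(ii)} is the restriction of $a(x,D)$.
\end{thm}
\begin{proof}
Under (i), the Banach--Steinhaus theorem shows that $a(x,D)\colon H^s_p\to\cD'$ is continuous. This gives (ii) and, as $\cS$ is dense, the last claim. Condition (ii) implies $A^t(C_0^\infty)\subset H^{-s}_{p'}$, whence (iii) by \eqref{inv-eq}. For $|\alpha|>d-s$ one always has $\tau_\alpha\in C_*^{|\alpha|-d}\subset H^{-s}_{p',\mathrm{loc}}$. So (iii) implies (i) by Lemma~\ref{prod-lem} and Theorem~\ref{dom-thm}.
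\end{proof}

\section{Everywhere Defined Operators}\label{char-sect}

\subsection{The Temperate Twisted Diagonal Condition}
First the growth of the traces is related to H\"ormander's localisations.

\begin{prop}\label{T-prop}
A symbol $a\in S^d_{1,1}$ fulfils the temperate twisted diagonal condition \eqref{T-eq} if and only if all its traces are in $\OM$. It belongs to $\widetilde S^d_{1,1}$ if and only if all its traces are in $\Cb$.
\end{prop}
\begin{proof}
By Lemma~\ref{H-lem} both claims can be proved at once; for the second, take $r=0$ throughout.

Suppose the traces are in $\OM$, respectively $\Cb$. It suffices to treat integers $N>\max(d,0)$ and points with $\lambda=\varepsilon|\eta|\ge1$. Fix $x,\eta,\varepsilon$ and let $\varphi(y)=g(x-y)$, where $\hat g=\chi(\cdot,\varepsilon\eta)$. By \eqref{ace-eq} and \eqref{FAt-eq},
\[
 |a_{\chi,\varepsilon}(x,\eta)|=|\cF(A^t\varphi)(-\eta)|.
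\]
By \eqref{fam-eq}, the spectrum of $\varphi$ lies in $|\zeta|\le\lambda$, and for all $r\ge0$ and $\gamma$,
\begin{equation}\label{bump-eq}
 \int\ang y^r|\partial^\gamma\varphi(y)|\,dy\le c\lambda^{|\gamma|}\ang x^r.
\end{equation}
The case $\varepsilon>1/2$ is covered by \eqref{H-eq}, so assume $\lambda\le|\eta|/2$ and insert \eqref{exp-eq}.

The series $\sum_jR_{N,j}$ converges in $L_1$ by \eqref{Rq-eq}. By \eqref{RNj-eq}, the spectrum of $R_{N,j}$ lies in $|\zeta|\le2^{j+1}+|\eta|/2$, so it contains $-\eta$ only if $2^{j+2}\ge|\eta|$. Hence
\[
 |\cF R_N(a,\varphi)(-\eta)|\le c\lambda^N\sum_{2^{j+2}\ge|\eta|}2^{j(d-N)}\le c\lambda^N|\eta|^{d-N}=c\varepsilon^N|\eta|^d.
\]
For the other terms set $t=|\eta|/8\ge1/4$. The product $(\Psi(D/t)\tau_\alpha)\partial^\alpha\varphi$ has its spectrum in $|\zeta|\le3|\eta|/4$. So $\tau_\alpha$ may be replaced by $\tau_\alpha-\Psi(D/t)\tau_\alpha$. Take an integer $L\ge N-d$, and $r\ge0$ such that $\|\tau_\alpha\|_{L,-r}<\infty$ for $|\alpha|<N$. Then \eqref{mod-eq} and \eqref{bump-eq} give
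\[
 |\cF(\tau_\alpha\partial^\alpha\varphi)(-\eta)|\le c|\eta|^{-L}\lambda^{|\alpha|}\ang x^r\le c\varepsilon^N|\eta|^d\ang x^r.
\]
This proves \eqref{T-eq}.

Conversely, assume \eqref{T-eq} and let $\varphi\in\cS$ be arbitrary. For $|\eta|\ge4$ choose $\varepsilon=|\eta|^{-1/2}$, so that $\lambda=|\eta|^{1/2}\ge2$. By \eqref{FAt-eq} and \eqref{ace-eq},
\[
 \cF(A^t\varphi)(-\eta)=\int e^{\im y\cdot\eta}a_{\chi,\varepsilon}(y,\eta)\varphi(y)\,dy
 +\int e^{\im y\cdot\eta}a(y,\eta)\big(I-\chi(-D,\varepsilon\eta)\big)\varphi(y)\,dy.
\]
Apply \eqref{T-eq} to the first integral. To the second apply \eqref{mod1-eq} with $t=\lambda$, which is allowed by \eqref{fam-eq}. As $\varepsilon=1/\lambda$, this gives
\[
 |\cF(A^t\varphi)(-\eta)|\le c\ang\eta^{d-N/2}\sum_{|\gamma|\le N}\|\ang\cdot^r\partial^\gamma\varphi\|_{L_1}.
\]
For $|\eta|<4$ the same bound is clear from \eqref{FAt-eq}. Given $k$, take $N>2(d+k+n)$. Fourier inversion yields $\|A^t\varphi_{\alpha,h}\|_{k,0}\le c\ang h^r$, and then $\|\tau_\beta\|_{k,-r}<\infty$ by Lemma~\ref{rec-lem}.
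\end{proof}

\begin{cor}\label{phi-cor}
All traces of $a\in S^d_{1,1}$ are in $C^\infty$, respectively $\OM$, if and only if $\phi(x)a(x,\eta)\in\widetilde S^d_{1,1}$ for every $\phi$ in $C_0^\infty$, respectively $\cS$.
\end{cor}
\begin{proof}
The transpose of $\OP(\phi a)$ sends a polynomial $P$ to $A^t(\phi P)$. Under the condition on the traces this lies in $\cS$, by Corollary~\ref{At-cor}. So the traces of $\phi a$ are in $\cS$ by \eqref{rec-eq}, and $\phi a\in\widetilde S^d_{1,1}$. Conversely, if $\phi a\in\widetilde S^d_{1,1}$, then $A^t\phi=\tau_0(\phi a)\in\Cb$, and Corollary~\ref{At-cor} applies.
\end{proof}

\subsection{Full Domain and Closability}
An operator from $\cS'$ to $\cD'$ is \emph{closable} if the closure of its graph in $\cS'\times\cD'$ contains no pair $(0,v)$ with $v\ne0$. Below, these spaces may be given either their weak or their strong topologies.

\begin{thm}\label{loc-thm}
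For $a\in S^d_{1,1}$ the following are equivalent:
\begin{enumerate}
\item $D(a(x,D))=\cS'$.
\item For some modulation function, $a^m(x,D)u^m$ is bounded in $\cD'$ for every $u\in\cE'$.
\item $a(x,D)$ is closable.
\item All traces of $a$ are smooth.
\item $\phi(x)a(x,\eta)\in\widetilde S^d_{1,1}$ for every $\phi\in C_0^\infty$.
\end{enumerate}
When they hold, $a(x,D)\colon\cS'\to\cD'$ is continuous and
\begin{equation}\label{dual-eq}
 \dual{a(x,D)u}{\varphi}=\dual{u}{A^t\varphi}\quad\text{for }u\in\cS',\ \varphi\in C_0^\infty.
\end{equation}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). By Theorem~\ref{micro-thm}, (ii) implies $W(a)=\emptyset$, which is (iv). Corollary~\ref{phi-cor} shows that (iv) and (v) are equivalent.

Assume (iv) and let $\varphi\in C_0^\infty$. Then $\tau_\alpha^m\partial^\alpha\varphi\to\tau_\alpha\partial^\alpha\varphi$ in $\cS$ by Remark~\ref{loc-rem}. By \eqref{mod-eq} it follows that $\dual{\tau_\alpha^mu^m}{\partial^\alpha\varphi}\to\dual{u}{\tau_\alpha\partial^\alpha\varphi}$. So \eqref{dom-eq} and \eqref{exp-eq} give (i) and \eqref{dual-eq}. Thus $a(x,D)$ is the transpose of the continuous map $A^t\colon C_0^\infty\to\cS$. It is therefore continuous, and (iii) holds.

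It remains to deduce (iv) from (iii). Let
\[
 E=\{\,\varphi\in C_0^\infty\mid A^t\varphi\in\cS\,\}.
\]
The dual of $\cS'\times\cD'$ is $\cS\times C_0^\infty$. A pair $(g,\varphi)$ annihilates the graph of $A$ only if $A^t\varphi=-g$, and then $\varphi\in E$. So if $v\in\cD'$ vanishes on $E$, the Hahn--Banach theorem places $(0,v)$ in the closure of this graph, and (iii) gives $v=0$.

Fix $x_0$, $k$ and $N>d+k$. By the above, no non-trivial linear combination of derivatives of $\delta_{x_0}$ vanishes on $E$. Hence there are $\varphi_\beta\in E$, $|\beta|<N$, for which the square matrix $(\partial^\alpha\varphi_\beta)_{|\alpha|,|\beta|<N}$ is the identity at $x_0$. It has a smooth inverse near $x_0$, and by Proposition~\ref{exp-prop}
\[
 \sum_{|\alpha|<N}\tau_\alpha\,\partial^\alpha\varphi_\beta=A^t\varphi_\beta-R_N(a,\varphi_\beta)\in C^k.
\]
So $\tau_\alpha$ is $C^k$ near $x_0$ for $|\alpha|<N$. Since $x_0$ and $k$ are arbitrary, and $N$ can be arbitrarily large, (iv) follows.
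\end{proof}

\subsection{Continuity on Temperate Distributions}
The main result can now be proved.

\begin{thm}\label{main-thm}
For $d\in\R$ and $a\in S^d_{1,1}(\Rn\times\Rn)$ the following are equivalent:
\begin{enumerate}
\item $a(x,D)$ is everywhere defined and continuous $\cS'\to\cS'$.
\item $a(x,D)$ is defined on $\bigcup_sH^s$ and maps this space into $\cS'$.
\item $a$ fulfils the temperate twisted diagonal condition \eqref{T-eq}.
\item $\phi(x)a(x,\eta)\in\widetilde S^d_{1,1}$ for every $\phi\in\cS$.
\item All traces of $a$ are in $\OM$; equivalently, $A^tP\in\OM$ for every polynomial $P$.
\end{enumerate}
When they hold, $a(x,D)$ is the transpose of $A^t\colon\cS\to\cS$, and the convergence in \eqref{def-eq} is rapid in $\cS'$:
\begin{equation}\label{rapid-eq}
 \dual{a^m(x,D)u^m-a(x,D)u}{\varphi}=O(2^{-mL})\quad\text{for all }u\in\cS',\ \varphi\in\cS,\ L\ge1.
\end{equation}
\end{thm}
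\begin{proof}
The two forms of (v) agree by \eqref{trace-eq} and \eqref{rec-eq}. Conditions (iii), (iv) and (v) are equivalent by Proposition~\ref{T-prop} and Corollary~\ref{phi-cor}. Clearly (i) implies (ii).

Assume (ii). Since $\cE'\subset\bigcup H^s$, Theorem~\ref{loc-thm} gives \eqref{dual-eq}. Let $\varphi\in\cS$ and take $\varphi_\nu\in C_0^\infty$ tending to $\varphi$ in $\cS$. For each $u\in H^{-s}$ the sequence $\dual{u}{A^t\varphi_\nu}$ converges, because $a(x,D)u\in\cS'$. So $A^t\varphi_\nu$ is bounded in $H^s$, and its $\cS'$-limit $A^t\varphi$ belongs to $H^s$. As $s$ is arbitrary, $A^t(\cS)\subset\Cb$, and Corollary~\ref{At-cor} gives (v).

Assume (v). Then $A^t\colon\cS\to\cS$ is continuous by Corollary~\ref{At-cor}. Let $u,k,L,N,\varphi$ be as in Theorem~\ref{dom-thm}, and choose $r$ such that $\|\tau_\alpha\|_{k+L,-r}<\infty$ for $|\alpha|<N$. By \eqref{mod-eq} one has $\|\tau_\alpha^m-\tau_\alpha\|_{k,-r}=O(2^{-mL})$. So, again by \eqref{mod-eq}, both terms on the right of
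\[
 Q_m(\tau_\alpha^m\partial^\alpha\varphi)-\tau_\alpha\partial^\alpha\varphi
 =Q_m\big((\tau_\alpha^m-\tau_\alpha)\partial^\alpha\varphi\big)+(Q_m-I)(\tau_\alpha\partial^\alpha\varphi)
\]
are $O(2^{-mL})$ in $\cS_{k,k}$; here $Q_m=\psi(-2^{-m}D)$. Now \eqref{dom-eq} and \eqref{exp-eq} yield
\[
 \dual{a^m(x,D)u^m}{\varphi}=\dual{u}{A^t\varphi}+O(2^{-mL}).
\]
This proves (i) and the last statements.
\end{proof}

\begin{rem}
In the paradifferential decomposition of \cite[Sect.~5]{J16}, the $m$th partial sums of the three series add up to $a^m(x,D)u^m$. The first and third series always converge rapidly in $\cS'$ by \cite[Thm.~6.1]{J16}. So \eqref{rapid-eq} extends the rapid convergence of the symmetric series, proved for $\widetilde S^d_{1,1}$ in \cite[Thm.~6.5]{J16}, to all operators fulfilling \eqref{SS-eq}.
\end{rem}

What distinguishes the self-adjoint subclass is uniformity under translations. This gives a correct version of the first conjecture.

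\begin{cor}\label{unif-cor}
A symbol $a\in S^d_{1,1}$ is in $\widetilde S^d_{1,1}$ if and only if the operators $a(x+h,D)$ are everywhere defined and $\{\,a(x+h,D)u\mid h\in\Rn\,\}$ is bounded in $\cD'$ for each $u\in\cS'$. If $a$ has compact support in $x$, or is periodic in each $x_i$, then $D(a(x,D))=\cS'$ already implies $a\in\widetilde S^d_{1,1}$.
\end{cor}
\begin{proof}
Let $T_h=\OP(a(\cdot+h,\cdot))^t$. If $a\in\widetilde S^d_{1,1}$, then the traces $\tau_\alpha(\cdot+h)$ are bounded in $\Cb$. So $\{T_h\varphi\}$ is bounded in $\cS$ for each $\varphi\in C_0^\infty$ by Proposition~\ref{exp-prop}, and Theorem~\ref{loc-thm} gives the stated property.

Conversely, this property and \eqref{dual-eq} show that the functions $T_h\varphi_{\alpha,0}=(A^t\varphi_{\alpha,h})(\cdot+h)$ form a weakly bounded, hence bounded, subset of $\cS$. So the traces are in $\Cb$ by Lemma~\ref{rec-lem}.

For compact support in $x$, use Theorem~\ref{loc-thm}(v) with $\phi a=a$. In the periodic case the traces are smooth and periodic, hence in $\Cb$.
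\end{proof}

\section{Examples and Counterexamples}\label{ex-sect}

\subsection{Symbols with Prescribed Traces}
The regularity in Lemma~\ref{trace-lem} is the only constraint on the traces. The proof follows the pattern of Borel's theorem on Taylor series.

\begin{thm}\label{borel-thm}
For any family $f_\alpha\in C_*^{|\alpha|-d}$, $\alpha\in\mathbb N_0^n$, there is an $a\in S^d_{1,1}$ with $\tau_\alpha(a)=f_\alpha$ for all $\alpha$. Hence the traces induce a linear bijection
\[
 S^d_{1,1}\big/\widetilde S^d_{1,1}\longrightarrow\prod_\alpha\big(C_*^{|\alpha|-d}\big/\Cb\big).
\]
\end{thm}
\begin{proof}
Let $0<\delta_\alpha\le1/8$ and set
\[
 f_{\alpha,j}=\Phi_j(D)f_\alpha,\qquad G_{\alpha,j}(\zeta)=(-\im\zeta)^\alpha\Psi(2^{-j}\zeta/\delta_\alpha).
\]
The operator $u\mapsto G_{\alpha,j}(D)(f_{\alpha,j}u)$ has the symbol $b_{\alpha,j}(x,\eta)=G_{\alpha,j}(D+\eta)f_{\alpha,j}(x)$. Its transpose $f_{\alpha,j}G_{\alpha,j}(-D)$ acts on polynomials as $f_{\alpha,j}\partial^\alpha$.

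Since $G_{\alpha,j}$ is supported in $|\zeta|\le2^{j-2}$, the symbol $b_{\alpha,j}$ vanishes unless $2^{j-2}\le\ang\eta\le2^{j+2}$. Scaling and Bernstein's inequality give, with constants independent of $j$ and $\delta_\alpha$,
\[
 |\partial_\eta^\gamma\partial_x^\beta b_{\alpha,j}|
 \le\|\cF^{-1}\partial^\gamma G_{\alpha,j}\|_{L_1}\|\partial^\beta f_{\alpha,j}\|_{L_\infty}
 \le c_{\alpha,\beta,\gamma}\,\delta_\alpha^{|\alpha|-|\gamma|}\,2^{j(d-|\gamma|+|\beta|)}.
\]
So $b_\alpha=\sum_jb_{\alpha,j}$ belongs to $S^d_{1,1}$, with convergence in $S^{d+1}_{1,1}$. By continuity of the traces, $\tau_\alpha(b_\alpha)=f_\alpha$ and the other traces of $b_\alpha$ vanish. Choose $\delta_\alpha$ so small that
\[
 |\partial_\eta^\gamma\partial_x^\beta b_\alpha|\le2^{-|\alpha|}\ang\eta^{d-|\gamma|+|\beta|}\quad\text{for }|\beta|,|\gamma|<|\alpha|.
\]
Then $a=\sum_\alpha b_\alpha$ converges in $S^d_{1,1}$ and has the required traces. The last claim follows from Proposition~\ref{T-prop}.
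\end{proof}

\subsection{The Two Conjectures}
Explicit examples result from Ching's symbol \cite{Chi72} by confining its terms to disjoint balls.

\begin{thm}\label{ex-thm}
For all $n\ge1$ and $d\in\R$ there are symbols $b_1,b_2,b_3\in S^d_{1,1}\setminus\widetilde S^d_{1,1}$ such that each $b_i(x,D)$ is bounded $H^d\to L_2$, with
\begin{equation}\label{low-eq}
 N_{\chi,\varepsilon,0}(b_i)\ge c\,\varepsilon^{n/2}\quad\text{for }0<\varepsilon<1
\end{equation}
for some $c>0$, and such that
\begin{enumerate}
\item $b_1(x,D)$ is everywhere defined and continuous $\cS'\to\cS'$;
\item $b_2(x,D)$ is everywhere defined, but its range is not contained in $\cS'$;
\item $b_3$ has compact support in $x$, and $b_3(x,D)$ is unclosable.
\end{enumerate}
In particular $b_1$ disproves the first conjecture, and for $d=0$ each $b_i$ violates \eqref{conj-eq}.
\end{thm}
\begin{proof}
Let $|\theta|=1$. Take points $x_j$ and radii $0<r_j\le1$ such that $2^jr_j\to\infty$ and the closed balls $\overline B(x_j,2r_j)$ are disjoint. Set
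\begin{equation}
 b(x,\eta)=\sum_{j=1}^\infty2^{jd}\,\Psi\Big(\frac{x-x_j}{r_j}\Big)\,e^{-\im2^j\theta\cdot x}\,\Psi\big(8(2^{-j}\eta-\theta)\big).
\end{equation}
The $j$th term is supported in $\frac342^j\le|\eta|\le\frac542^j$, and $1/r_j\le c2^j$, so $b\in S^d_{1,1}$. The terms are disjointly supported both in $x$ and in $\eta$. Hence, for $u\in\cS$,
\[
 \|b(x,D)u\|_{L_2}^2\le\sum_j2^{2jd}\|\Psi(8(2^{-j}D-\theta))u\|_{L_2}^2\le c\|u\|_{H^d}^2.
\]
By Theorem~\ref{sob-thm} the bound extends to all $u\in H^d$.

Next we show that, for a sufficiently large constant $\kappa\ge4$ and $0<\varepsilon<1$,
\begin{equation}\label{pt-eq}
 |b_{\chi,\varepsilon}(x_j,\eta)|\ge\tfrac12\,2^{jd}
 \quad\text{if }\ \varepsilon2^jr_j\ge\kappa,\quad|\eta-2^j\theta|\le\varepsilon2^j/8.
\end{equation}
For such $\eta$ only the $j$th term of $b$ is present, and its last factor equals $1$. Therefore
\[
 |b_{\chi,\varepsilon}(x_j,\eta)|=2^{jd}\,\Big|(2\pi)^{-n}\int\chi(\zeta/r_j+\eta-2^j\theta,\varepsilon\eta)\,\hat\Psi(\zeta)\,d\zeta\Big|.
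\]
For $|\zeta|\le\kappa/8$ the first argument of $\chi$ has length at most $\varepsilon2^j/4\le\varepsilon|\eta|/2$, and $\varepsilon|\eta|\ge2$; so $\chi=1$ there. Since $\chi$ is bounded and $(2\pi)^{-n}\int\hat\Psi\,d\zeta=1$, this gives \eqref{pt-eq} for large $\kappa$.

For each $\varepsilon$, \eqref{pt-eq} applies to all large $j$. Thus $b\notin\widetilde S^d_{1,1}$ by Lemma~\ref{H-lem}. For $R=\frac342^j$, the $\eta$ in \eqref{pt-eq} fill a ball of measure $c(\varepsilon R)^n$ inside $R\le|\eta|\le2R$, which proves \eqref{low-eq}.

To get $b_1$, take $x_j=4^j\theta$ and $r_j=1$. Then $|x|\ge2^j$ on the support of the $j$th term. So $\phi b_1\in S^{-\infty}\subset\widetilde S^d_{1,1}$ for every $\phi\in\cS$, and Theorem~\ref{main-thm} gives (i).

To get $b_2$, take $x_j=5j\theta$ and $r_j=1$. For $\phi\in C_0^\infty$ the sum $\phi b_2$ is finite, hence in $S^{-\infty}$, so $b_2(x,D)$ is everywhere defined by Theorem~\ref{loc-thm}. If \eqref{T-eq} held for $N=1$, then \eqref{pt-eq} with $\varepsilon=\kappa2^{-j}$ would give $1\le c2^{-j}(1+5j)^r$ for all large $j$, which is false. So Theorem~\ref{main-thm} gives (ii).

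To get $b_3$, take $x_j=\theta/j$ and $r_j=(j+1)^{-2}/10$. Then $b_3$ has compact support in $x$, and (iii) follows from Corollary~\ref{unif-cor} and Theorem~\ref{loc-thm}.
\end{proof}

For $b_1$, formula \eqref{pt-eq} with $\varepsilon=\kappa2^{-j}$ forces $r\ge N/2$ in \eqref{T-eq}. So in Theorem~\ref{main-thm} the exponent $r$ must be allowed to depend on $N$.

\section{Final Remarks}\label{final-sect}
The conjecture \eqref{conj-eq} was motivated by the problem of describing the $L_2$-bounded operators in terms of their symbols; cf.\ \cite[Sect.~7]{J16} and \cite[Ch.~1]{J11}. Such a description results if the width $\lambda=\varepsilon|\eta|$ of the localisation is kept fixed and the integral is taken over all $\eta$. Its substance is the theorem of David and Journ\'e, and it is a form of the testing on bump functions in \cite[Ch.~VII]{Ste93}.

\begin{prop}\label{L2-prop}
For $a\in S^0_{1,1}$, the operator $a(x,D)$ is bounded on $L_2$ if and only if
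\begin{equation}\label{L2-eq}
 \sup_{x\in\Rn,\;\lambda\ge1}\lambda^{-n}\int_{\Rn}\Big|\Psi\Big(\frac{D_x+\eta}\lambda\Big)a(x,\eta)\Big|^2\,d\eta<\infty.
\end{equation}
\end{prop}
\begin{proof}
Let $\varphi(y)=\lambda^n\check\Psi(\lambda(x-y))$. By \eqref{FAt-eq} the integral equals $(2\pi)^n\|A^t\varphi\|_{L_2}^2$. Since $\|\varphi\|_{L_2}^2=c\lambda^n$, the condition is necessary.

If it holds, then $\sum_j\|A_j^t\varphi\|_{L_2}^2\le c\lambda^n$, while \eqref{Rq-eq} gives $\|A_j^t\varphi-\tau_{0,j}\varphi\|_{L_2}\le c2^{-j}\lambda^{1+n/2}$. Hence $\sum_{2^j\ge\lambda}\|\tau_{0,j}\varphi\|_{L_2}^2\le c\lambda^n$. As $\check\Psi(0)>0$, one has $|\varphi|\ge c\lambda^n$ on $B(x,\delta/\lambda)$ for a fixed $\delta>0$. Since $\tau_{0,j}=\Phi_j(D)\tau_0$, a finite covering gives
\[
 \sup_{x\in\Rn,\;\lambda\ge1}\lambda^n\int_{B(x,1/\lambda)}\sum_{2^j\ge\lambda}|\Phi_j(D)\tau_0|^2\,dy<\infty.
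\]
This Carleson condition characterises $F^0_{\infty,2}=\mathrm{bmo}\subset\mathrm{BMO}$; see \cite{FJ90}. So $A^t1\in\mathrm{BMO}$, and $A$ is $L_2$-bounded by \cite{DJ84}. By Theorem~\ref{sob-thm} its extension is given by $a(x,D)$.
\end{proof}

With Theorems~\ref{main-thm} and \ref{ex-thm}, this answers the questions in \cite[Sect.~7]{J16}. A different question is whether $a(x,D)\colon H^{s+d}\to H^s$ is bounded when $s<0$ is the limiting exponent of H\"ormander \cite{H89}. Theorem~\ref{sob-thm} decides whether the operator is defined on $H^{s+d}$, but the norm estimate is not addressed here.

\appendix
\section{Products of Distributions}
Limits of $f^mu^m$ were studied in \cite{J95}. The lemma below is a version of H\"ormander's criterion \cite[Thm.~8.2.10]{H} and of the duality method for products; see \cite{Obe92}, and \cite{MV26} for a recent variant. A proof is included since arbitrary modulation functions are needed.

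\begin{lem}\label{prod-lem}
Let $f,u\in\cS'$. Then $f^mu^m$ has a $\psi$-independent limit in $\cD'$ in each of the following cases:
\begin{enumerate}
\item $(x,-\xi)\notin\WF_*(f)$ whenever $(x,\xi)\in\WF_*(u)$;
\item $f\in H^{-s}_{p',\mathrm{loc}}$ and $u\in H^s_{p,\mathrm{loc}}$, where $s\in\R$ and $1<p<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\omega\in C_0^\infty$ equal $1$ in an open neighbourhood $U$ of a point $x_0$. By Remark~\ref{loc-rem}, $f^mu^m-(\omega f)^m(\omega u)^m\to0$ locally uniformly in $U$. By a partition of unity it is thus enough to find, for each $x_0$, one such $\omega$ for which
\[
 I_m=\dual{(\omega f)^m(\omega u)^m}{\varphi}
\]
has a $\psi$-independent limit for all $\varphi\in C_0^\infty$.

In case (ii) any $\omega$ will do, for $(\omega f)^m\to\omega f$ in $H^{-s}_{p'}$ and $\varphi(\omega u)^m\to\varphi\omega u$ in $H^s_p$.

In case (i), let $k$ bound the temperate orders of $f$ and $u$. Then $\cF(\omega f)$ and $\cF(\omega u)$ are $O(\ang\cdot^k)$ for every $\omega$. By compactness of the unit sphere, $\omega$ can be chosen with so small a support that every $\eta_0\ne0$ has a conical neighbourhood in which $\cF(\omega f)(-\eta)$ or $\cF(\omega u)(\eta)$ is $O(\ang\eta^{-k-2n-1})$. Consider
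\[
 G(\xi,\eta)=\cF(\omega f)(\xi)\,\cF(\omega u)(\eta)\,\hat\varphi(-\xi-\eta).
\]
It is $O(\ang{(\xi,\eta)}^{-2n-1})$ in a conical neighbourhood of $\xi+\eta=0$, and outside this it decays rapidly because of $\hat\varphi$. So $G\in L_1(\R^{2n})$, and dominated convergence gives
\[
 (2\pi)^{2n}I_m=\iint\psi(2^{-m}\xi)\psi(2^{-m}\eta)G(\xi,\eta)\,d\xi\,d\eta\longrightarrow\iint G\,d\xi\,d\eta.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bon81} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.
\bibitem{Bou88} G. Bourdaud, \emph{Une alg\`ebre maximale d'op\'erateurs pseudo-diff\'erentiels}, Comm. Partial Differential Equations \textbf{13} (1988), 1059--1083.
\bibitem{Chi72} C.-H. Ching, \emph{Pseudo-differential operators with nonregular symbols}, J. Differential Equations \textbf{11} (1972), 436--447.
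\bibitem{DB14} Y. Dabrowski and C. Brouder, \emph{Functional properties of H\"ormander's space of distributions having a specified wavefront set}, Comm. Math. Phys. \textbf{332} (2014), 1345--1380.
\bibitem{DJ84} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{120} (1984), 371--397.
\bibitem{DGW23} F. Di Plinio, A. W. Green and B. D. Wick, \emph{Wavelet resolution and Sobolev regularity of Calder\'on--Zygmund operators on domains}, arXiv:2304.13909.
\bibitem{FJ90} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.
\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.
\bibitem{H88} L. H\"ormander, \emph{Pseudo-differential operators of type $1,1$}, Comm. Partial Differential Equations \textbf{13} (1988), 1085--1111.
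\bibitem{H89} L. H\"ormander, \emph{Continuity of pseudo-differential operators of type $1,1$}, Comm. Partial Differential Equations \textbf{14} (1989), 231--243.
\bibitem{H97} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, Berlin, 1997.
\bibitem{J95} J. Johnsen, \emph{Pointwise multiplication of Besov and Triebel--Lizorkin spaces}, Math. Nachr. \textbf{175} (1995), 85--133.
\bibitem{J08} J. Johnsen, \emph{Type $1,1$-operators defined by vanishing frequency modulation}, Oper. Theory Adv. Appl. \textbf{189}, Birkh\"auser, 2008, 201--246.
\bibitem{J11} J. Johnsen, \emph{On the theory of type $1,1$-operators}, doctoral dissertation, Aalborg University, 2011; arXiv:1610.04469.
\bibitem{J13} J. Johnsen, \emph{$L_p$-theory of type $1,1$-operators}, Math. Nachr. \textbf{286} (2013), 712--729.
\bibitem{J16} J. Johnsen, \emph{Fundamental results for pseudo-differential operators of type $1,1$}, Axioms \textbf{5} (2016), no.~2, 13. Numbering as in arXiv:1608.04282.
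\bibitem{Mey81} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), suppl.~1 (1981), 1--20.
\bibitem{MC97} Y. Meyer and R. Coifman, \emph{Wavelets: Calder\'on--Zygmund and multilinear operators}, Cambridge University Press, 1997.
\bibitem{MV26} J. Mott and T. Van Hoose, \emph{A global wavefront set condition for defining Bony's paraproduct decomposition}, arXiv:2610.02152.
\bibitem{Obe92} M. Oberguggenberger, \emph{Multiplication of distributions and applications to partial differential equations}, Longman, Harlow, 1992.
\bibitem{Par17} B. J. Park, \emph{Sharp estimates for pseudo-differential operators of type $(1,1)$ on Triebel--Lizorkin and Besov spaces}, arXiv:1710.00476.
\bibitem{Ste93} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.
\bibitem{Tor90} R. H. Torres, \emph{Continuity properties of pseudodifferential operators of type $1,1$}, Comm. Partial Differential Equations \textbf{15} (1990), 1313--1328.
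\bibitem{You89} A. Youssfi, \emph{Continuit\'e-Besov des op\'erateurs d\'efinis par des int\'egrales singuli\`eres}, Manuscripta Math. \textbf{65} (1989), 289--310.
\end{thebibliography}
\end{document}
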